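\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cu}{C^{\mathrm u}}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}

\title[A short proof that universal character density fails]
{A Short Proof That Universal Character Density Fails for Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

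\begin{abstract}
Woronowicz asked in 1987 whether the irreducible characters of a compact
quantum group span a norm dense subspace of its cocommutative elements. Han
recently showed that the answer is negative for the universal $C^*$-algebra:
a Kac-type twist of a full group $C^*$-algebra $C^*(\Gamma)$ contains a
cocommutative projection at distance at least $1/2$ from the character span.
We give a short proof of the full theorem. The distance estimate is obtained
by evaluating the cocommutativity identity at a single vector of
$\ell^2(\Gamma)$, and the quantum group structure is read off from explicit
unitary $4\times4$ matrices. We also show that the simple Kac--Moody group in
the original construction can be replaced by a group of $3\times3$ matrices
whose required properties are checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

On a compact group, every continuous class function is a uniform limit of
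linear combinations of irreducible characters. For a compact quantum group
$\G$, the role of class functions is played by the \emph{cocommutative}
elements, those with $\Delta(x)=\Sigma\Delta(x)$, where $\Sigma$ is the
tensor flip. The character $\chi_U=\sum_iu_{ii}$ of a finite-dimensional
unitary corepresentation lies in the Hopf $*$-algebra $\Pol(\G)$, and it is
cocommutative because $\Delta(\chi_U)=\sum_{i,j}u_{ij}\otimes u_{ji}$.
Woronowicz asked whether the classical approximation theorem survives
\cite[after Proposition~5.11]{Woronowicz1987}. For the universal algebra
$\Cu(\G)$, this is the question whether
\begin{equation}\label{eq:question}
 \{x\in\Cu(\G):\Delta(x)=\Sigma\Delta(x)\}
 =\overline{\Span}\{\chi_U:U\in\Irr(\G)\}.
\end{equation}

Lemeux proved the reduced analogue of \eqref{eq:question} for quantum groups
of Kac type \cite[Theorem~1.4]{Lemeux2015}. Alaghmandan and Crann proved a
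weak$^*$ analogue for all compact quantum groups
\cite{AlaghmandanCrann2017}. (Their published paper also asserts reduced norm
density in general; the corrected arXiv version withdraws that assertion.) In
August 2026, Han \cite{Han2026} disproved \eqref{eq:question} by combining
Kazhdan projections with a finite cocycle twist.

We reprove Han's theorem, which reads as follows. Unless marked otherwise,
$\otimes$ is algebraic for group algebras and minimal for $C^*$-algebras. We
regard $\Gamma$ as a subset of $C^*(\Gamma)$ and write
$\Delta_0(g)=g\otimes g$ for the group coproduct.

\begin{theorem}[{\cite[Theorem~1.1]{Han2026}}]\label{thm:main}
Let $H=(\Z/2\Z)^2$. One can find a finitely generated group $\Gamma$, a
surjection $\Gamma\to H$, and a unitary two-cocycle
$\Omega\in\C[\Gamma]\otimes\C[\Gamma]$ such that
\[
 \G_\Omega=(C^*(\Gamma),\Delta_\Omega),
 \qquad
 \Delta_\Omega(x)=\Omega\Delta_0(x)\Omega^*,
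\]
is a compact matrix quantum group in its universal form, and the following
hold.
\begin{enumerate}
\item[(i)] $\G_\Omega$ is of Kac type and is not cocommutative.
\item[(ii)] There are nonzero central projections $p_\eta\in C^*(\Gamma)$,
indexed by $\eta\in\widehat H$, with
\[
 \Delta_\Omega(p_\eta)
 =\sum_{\alpha\beta=\eta}p_\alpha\otimes p_\beta
 =\Sigma\Delta_\Omega(p_\eta).
\]
\item[(iii)] Let $\mathcal K_\Omega$ be the closed span of the irreducible
characters of $\G_\Omega$. For each nontrivial $\eta$,
\[
 \dist(p_\eta,\mathcal K_\Omega)\geq\frac12.
\]
\item[(iv)] The reducing morphism is the regular representation
$\lambda:C^*(\Gamma)\to C_r^*(\Gamma)$, and it annihilates every $p_\eta$.
\end{enumerate}
In particular, \eqref{eq:question} is false for a quantum group of Kac type.
\end{theorem}

The twist and the projections used below are Han's; twists of Kazhdan groups
appear earlier in \cite{Fima2010}. What changes is the proof, chiefly that of
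(iii). In \cite[Sections~4 and~5]{Han2026}, a corner of the algebra of
cocommutative elements of $\C[\Gamma]$ is determined through stabilizers,
double cosets, and Fourier blocks of the coproduct, and the result is fed into
an induced representation. We need no description of the cocommutative
elements. Instead we let $\C[\Gamma]\otimes\C[\Gamma]$ act on $\ell^2(\Gamma)$
by left and right translations, weighted by $\eta$. Then $\Omega$ and
$\Sigma(\Omega)$ send $\delta_1$ to two sign patterns on the four points of
$H$, each with one minus sign, and these differ by a translation $k\neq1$. It
follows at once that a cocommutative element of $\C[\Gamma]$ acts on
$\delta_1$ and on $\delta_k$ by the same scalar. The projection $p_\eta$ acts
on them by $1$ and $0$.

There are two further simplifications. Explicit unitary corepresentations
replace the appeal to twisted antipodes, Hopf--Galois maps, and algebraic
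Peter--Weyl theory. Also, the one deep input of \cite{Han2026}, the simple
Kazhdan groups of Caprace and R\'emy \cite{CapraceRemy2009}, can be avoided
altogether.

Section~2 treats the twist, Section~3 the projections, and Section~4 the
separation. Together they prove Theorem~\ref{thm:main} from the same
group-theoretic input as \cite{Han2026}. Section~5 replaces that input by an
elementary construction. Section~6, which is not part of the proof, explains
why the two-sided action detects the obstruction.

\section{A finite twist and its corepresentations}

Let $s,t$ generate $H$, and let $\Gamma$ be any finitely generated group
containing $H$. For $i\in\F_2$, put $f_i=\frac12(1+(-1)^is)$. These are
complementary projections, and $\Delta_0(f_j)=\sum_if_i\otimes f_{i+j}$. The
twist is the self-adjoint unitary
\begin{equation}\label{eq:twist}
 \Omega=\sum_{i\in\F_2}f_i\otimes t^i
 =\tfrac12(1\otimes1+s\otimes1+1\otimes t-s\otimes t).
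\end{equation}
The first expression gives $(\id\otimes\Delta_0)(\Omega)=\Omega_{12}\Omega_{13}$,
and by symmetry $(\Delta_0\otimes\id)(\Omega)=\Omega_{13}\Omega_{23}$. Since
$H$ is abelian, $\Omega$ satisfies the cocycle identity
$\Omega_{12}(\Delta_0\otimes\id)(\Omega)=\Omega_{23}(\id\otimes\Delta_0)(\Omega)$.

We use the standard description of compact matrix quantum groups
\cite{Woronowicz1991}, \cite[Chapter~1]{NeshveyevTuset2013}. Such a quantum
group is a unital $C^*$-algebra $A$ generated by the entries of a matrix
$(u_{ij})$, with both $(u_{ij})$ and $(u_{ij}^*)$ invertible, together with a
unital $*$-homomorphism $\Delta:A\to A\otimes A$ satisfying
$\Delta(u_{ij})=\sum_mu_{im}\otimes u_{mj}$. Its polynomial algebra is the
$*$-algebra generated by the $u_{ij}$.

\begin{proposition}\label{prop:quantum-group}
$\G_\Omega$ is a compact matrix quantum group of Kac type, with
$\Pol(\G_\Omega)=\C[\Gamma]$, $\Cu(\G_\Omega)=C^*(\Gamma)$, and reducing
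morphism $\lambda$.
\end{proposition}

\begin{proof}
All indices run over $\F_2$. The self-adjoint elements $v_{ac}=t^af_{a+c}$
form a unitary matrix
\[
 V=\begin{pmatrix}1&0\\0&t\end{pmatrix}
   \begin{pmatrix}f_0&f_1\\f_1&f_0\end{pmatrix},
\]
and the substitution $m=a+i$ gives
\begin{equation}\label{eq:projective}
 \Delta_0(v_{ac})\Omega=\Omega\Delta_0(v_{ac})
 =\sum_it^af_i\otimes t^{a+i}f_{a+i+c}
 =\sum_mv_{am}\otimes v_{mc}.
\end{equation}
For $g\in\Gamma$, the unitary $4\times4$ matrix
$U^g=(V\otimes I_2)\,g\,(I_2\otimes V)$ has entries
$U^g_{ab,cd}=v_{ac}\,g\,v_{bd}$. By \eqref{eq:projective},
\[
 \Delta_\Omega(U^g_{ab,cd})
 =\Omega\Delta_0(v_{ac})\,(g\otimes g)\,\Delta_0(v_{bd})\Omega
 =\sum_{m,n}U^g_{ab,mn}\otimes U^g_{mn,cd}.
\]
The entrywise adjoint of $U^g$ is also unitary, since
$(U^g_{ab,cd})^*=U^{g^{-1}}_{ba,dc}$, and the first row of $U^g$ sums to
$\sum_{c,d}f_cgf_d=g$. So the direct sum of the $U^g$ over a finite generating
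set of $\Gamma$ makes $\G_\Omega$ a compact matrix quantum group with
polynomial algebra $\C[\Gamma]$, whose enveloping $C^*$-algebra is
$C^*(\Gamma)$.

As in \cite{Han2026}, the Haar state is the canonical trace $\tau$. Indeed,
$\Delta_\Omega(g)=g\otimes g$ for $g\in H$, while for $g\notin H$ both legs of
$\Delta_\Omega(g)$ lie in $\Span(HgH)\subset\ker\tau$. In either case,
applying $\tau$ to one leg gives $\tau(g)1$. Thus the Haar state is tracial,
and its GNS representation is $\lambda$.
\end{proof}

\section{The Kazhdan projections}

Only three features of the group matter.

\begin{proposition}\label{prop:group}
There is a finitely generated group $\Gamma=N\rtimes H$ such that:
\begin{enumerate}
\item[(a)] some projection $p\in C^*(\Gamma)$ acts in every unitary
representation of $\Gamma$ as the projection onto the $N$-fixed vectors;
\item[(b)] all finite-dimensional unitary representations of $N$ are trivial;
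\item[(c)] each $k\in H\setminus\{1\}$ has infinitely many conjugates in
$\Gamma$.
\end{enumerate}
\end{proposition}

A proof from scratch is given in Section~5. Here we check that Han's group
qualifies.

\begin{proof}
There is an infinite finitely generated group $\Gamma_0$ with property~$(T)$
and with no nontrivial homomorphism to a compact group
\cite[Corollary~21 and Proposition~25(ii)]{CapraceRemy2009}. Let $H$ act on
$N=\Gamma_0^H$ by translating the coordinates. Then (b) is clear. The group
$N$ has property~$(T)$, and its Kazhdan projection \cite{AkemannWalter1981}
gives (a). Since $k$ moves every coordinate, the elements $nkn^{-1}$, with $n$
in one fixed factor of $N$, are distinct. This gives (c).
\end{proof}

Fix such a group, and regard each $\eta\in\widehat H$ as a character of
$\Gamma$ and of $C^*(\Gamma)$. As $N$ is normal, $p$ is central. Define
\[
 p_\eta=p\,e_\eta,
 \qquad
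 e_\eta=\frac14\sum_{h\in H}\eta(h)h.
\]
In any unitary representation, $p_\eta$ is the projection onto the subspace
where $\Gamma$ acts by $\eta$. Hence $p_\eta$ is a central projection, and it
is nonzero because $\eta(p_\eta)=1$.

\begin{lemma}\label{lem:coproduct}
For all $\eta\in\widehat H$, one has
$\Delta_\Omega(p_\eta)=\sum_{\alpha\beta=\eta}p_\alpha\otimes p_\beta
=\Sigma\Delta_\Omega(p_\eta)$.
\end{lemma}

\begin{proof}
We apply the usual weak mixing argument, as in \cite{Han2026}, but only to
$p$. Represent $C^*(\Gamma)$ faithfully on $\mathcal H$. An $N$-fixed vector
$\xi\in\mathcal H\otimes\mathcal H$ is an $N$-equivariant Hilbert--Schmidt
operator $T:\overline{\mathcal H}\to\mathcal H$. The closure of its range is
the Hilbert sum of the eigenspaces of $TT^*$ with nonzero eigenvalue. These
are finite-dimensional and $N$-invariant, so by (b) they consist of fixed
vectors. Thus $(p\otimes1)\xi=\xi$, and symmetrically $(1\otimes p)\xi=\xi$.
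The $N$-fixed subspace is therefore $p\mathcal H\otimes p\mathcal H$. Since
the minimal tensor product acts faithfully on $\mathcal H\otimes\mathcal H$,
this says that $\Delta_0(p)=p\otimes p$.

Multiplying by $\Delta_0(e_\eta)=\sum_{\alpha\beta=\eta}e_\alpha\otimes e_\beta$
gives $\Delta_0(p_\eta)=\sum_{\alpha\beta=\eta}p_\alpha\otimes p_\beta$. This
element is flip invariant, and it commutes with $\Omega$ because it is central.
\end{proof}

\section{The separating vectors}

Fix a nontrivial $\eta\in\widehat H$. The formula
\begin{equation}\label{eq:two-sided}
 \sigma(g\otimes g')\delta_r=\eta(g)\,\delta_{gr(g')^{-1}}
 \qquad(g,g',r\in\Gamma)
\end{equation}
defines a $*$-representation of $\C[\Gamma]\otimes\C[\Gamma]$ on
$\ell^2(\Gamma)$. Its diagonal $\pi=\sigma\circ\Delta_0$ is the conjugation
representation multiplied by $\eta$. It extends to $C^*(\Gamma)$, and
\begin{equation}\label{eq:first-vector}
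 \pi(x)\delta_1=\eta(x)\delta_1\qquad(x\in C^*(\Gamma)).
\end{equation}

\begin{lemma}[A second eigenvector]\label{lem:second-vector}
There is $k\in H\setminus\{1\}$ such that $\pi(y)\delta_k=\eta(y)\delta_k$ for
every $y\in\C[\Gamma]$ with $\Delta_\Omega(y)=\Sigma\Delta_\Omega(y)$.
\end{lemma}

\begin{proof}
Put $F=\sigma(\Omega)$ and $F'=\sigma(\Sigma(\Omega))$, so that $F^2=(F')^2=1$.
By \eqref{eq:twist},
\begin{align*}
 2F\delta_1&=\delta_1+\eta(s)\delta_s+\delta_t-\eta(s)\delta_{st},\\
 2F'\delta_1&=\delta_1+\delta_s+\eta(t)\delta_t-\eta(t)\delta_{st}.
\end{align*}
Each right-hand side has three coefficients $+1$ and one coefficient $-1$. The
two minus signs are in different places, since $\eta(s)$ and $\eta(t)$ are not
both $1$. So the second vector is the translate of the first by some
$k\in H\setminus\{1\}$. As $1\otimes k$ commutes with $\Omega$,
\[
 F'\delta_1=\sigma(1\otimes k)F\delta_1=F\delta_k.
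\]
Applying $\sigma$ to $\Delta_\Omega(y)=\Sigma\Delta_\Omega(y)$ gives
$F\pi(y)F=F'\pi(y)F'$. Evaluate this at the vector $F\delta_k=F'\delta_1$ and
use \eqref{eq:first-vector}:
\[
 F\pi(y)\delta_k=F'\pi(y)\delta_1=\eta(y)F'\delta_1=\eta(y)F\delta_k.
\]
Now cancel $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vector in the range of $\pi(p_\eta)$ is square summable and has constant
modulus on each conjugacy class. By (c), it vanishes at $k$. Thus
$\pi(p_\eta)\delta_k=0$, whereas $\pi(p_\eta)\delta_1=\delta_1$. If
$y\in\C[\Gamma]$ is cocommutative for $\Delta_\Omega$, then
\eqref{eq:first-vector} and Lemma~\ref{lem:second-vector} show that
$\pi(p_\eta-y)$ has both $1-\eta(y)$ and $-\eta(y)$ as eigenvalues. Hence
\begin{equation}\label{eq:distance}
 \lVert p_\eta-y\rVert\geq\max\{|1-\eta(y)|,|\eta(y)|\}\geq\frac12.
\end{equation}
Linear combinations of characters are cocommutative elements of
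$\Pol(\G_\Omega)=\C[\Gamma]$, so (iii) follows. (Taking $y=\frac12$ shows that
the distance is exactly $\frac12$.)

Since $\C[\Gamma]$ is dense, \eqref{eq:distance} cannot hold for all
$y\in\C[\Gamma]$, so $\G_\Omega$ is not cocommutative. With
Proposition~\ref{prop:quantum-group}, this proves the opening assertion and
(i). Part (ii) is Lemma~\ref{lem:coproduct}. Finally, a vector in the range of
$\lambda(p_\eta)$ has constant modulus on the infinite set $\Gamma$, so it is
zero. This proves (iv).
\end{proof}

For Han's group, the vector state of $\delta_k$ is the separating state of
\cite[Section~5]{Han2026}. Its agreement with $\eta$ on algebraic
cocommutative elements is the purpose of the corner identity there, and is
immediate from Lemma~\ref{lem:second-vector}.

\section{An elementary property-\texorpdfstring{$(T)$}{(T)} group}

We now prove Proposition~\ref{prop:group} without Kac--Moody groups and without
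quoting any result on property~$(T)$. The ingredients are known. Elementary
matrix groups over Leavitt-type rings are a source of Kazhdan groups without
finite quotients; see, for instance, \cite{Products2026}. The proof of (a) is
the angle method of Dymara and Januszkiewicz \cite{DymaraJanuszkiewicz2002},
as applied to these groups by Ershov and Jaikin-Zapirain
\cite{ErshovJaikin2010}. We phrase it as an inequality $D^2\geq\varepsilon D$,
in the manner of \cite{Knabe1988,Ozawa2016}.

On the $\F_5$-vector space with basis $(w_n)_{n\geq0}$, define operators by
\[
 a_iw_{2n+j}=\delta_{ij}w_n,
 \qquad
 b_jw_n=w_{2n+j}
 \qquad(i,j\in\{0,1\}).
\]
Let $W$ be the span of $1,a_0,a_1,b_0,b_1$, a finite set, and let $R$ be the
ring it generates. Since $a_ib_j=\delta_{ij}$, the elements $A_m=a_1a_0^m$ and
$B_n=b_0^nb_1$ satisfy $A_mB_n=\delta_{mn}$ for all $m,n\geq0$. In particular,
$R$ is infinite.

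Let $N\subset\mathrm{GL}_3(R)$ be generated by the elementary matrices
$E_{ij}(r)$, where $i\neq j$ and $r\in R$. Two of these commute if they have
the same first index or the same second index, and
\begin{equation}\label{eq:commutator}
 [E_{ij}(r),E_{jl}(r')]=E_{il}(rr')
 \qquad(\{i,j,l\}=\{1,2,3\}).
\end{equation}
Let $s$ and $t$ act on $N$ as conjugation by $\diag(-1,1,1)$ and
$\diag(1,-1,1)$, and form the abstract semidirect product $\Gamma=N\rtimes H$.

\begin{proof}[Elementary proof of Proposition~\ref{prop:group}]
(c) Given $k\neq1$, there is $i\in\{1,2\}$ with $kE_{i3}(r)k^{-1}=E_{i3}(-r)$
for all $r$. The conjugates $E_{i3}(r)kE_{i3}(-r)=E_{i3}(2r)k$ are distinct.

(b) Let $\rho$ be a finite-dimensional unitary representation of $N$. The
matrices $\rho(E_{ij}(r))$, $r\in R$, commute and have fifth power $1$, so
there are only finitely many of them. Hence
$\rho(E_{ij}(A_m))=\rho(E_{ij}(A_n))$ for some $m\neq n$. Taking commutators
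with $\rho(E_{jl}(B_nr))$ gives $1=\rho(E_{il}(r))$ for every $r\in R$.

(a) Consider the finite groups
\[
 X_1=E_{12}(\F_5),\qquad X_2=E_{23}(\F_5),\qquad X_3=E_{31}(W).
\]
By \eqref{eq:commutator}, the group $M$ they generate contains all six
$E_{ij}(1)$. Commutators with these show that $\{r:E_{ij}(r)\in M\}$ is
independent of $(i,j)$. This set is then a subring containing $W$. So $M=N$,
and $\Gamma$ is finitely generated.

Let $q_i=|X_i|^{-1}\sum_{g\in X_i}g$, $d_i=1-q_i$, and
$c=1-1/\sqrt5>\frac12$. We claim that
\begin{equation}\label{eq:pair}
 (d_i+d_j)^2\geq c\,(d_i+d_j)\qquad(i<j).
\end{equation}
Here $X_i$ is generated by an element $g$ of order $5$. By
\eqref{eq:commutator}, commutators of $X_i$ with $X_j$ lie in a group
$E_{mn}(W)$, which is finite, has exponent $5$, and centralizes both. Thus
$\langle X_i,X_j\rangle$ is finite, and it suffices to check \eqref{eq:pair}
in each of its irreducible unitary representations. There the commutators act
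as fifth roots of unity. If all of them act as $1$, then $d_i$ and $d_j$
commute, so $d_i+d_j$ has spectrum in $\{0,1,2\}$ and \eqref{eq:pair} holds.
Otherwise some $x\in X_j$ satisfies $xgx^{-1}=\zeta g$ in the representation,
with $\zeta$ a primitive fifth root of unity. Then
\[
 q_jg^mq_j=q_jxg^mx^{-1}q_j=\zeta^mq_jg^mq_j,
\]
so $q_jg^mq_j=0$ for $1\leq m\leq4$, and $q_jq_iq_j=\frac15q_j$. The standard
bound $\lVert q_i+q_j\rVert\leq1+\lVert q_iq_j\rVert$ for two projections now
gives $d_i+d_j\geq c$. This proves \eqref{eq:pair}.

Put $D=d_1+d_2+d_3$. Summing \eqref{eq:pair} over the three pairs yields
$D^2+D\geq2cD$. So the spectrum of the positive element $D\in C^*(\Gamma)$
misses $(0,2c-1)$, and $p=\mathbf1_{\{0\}}(D)$ belongs to $C^*(\Gamma)$. In any
representation, $p$ projects onto the kernel of $D$, which consists of the
vectors fixed by $X_1,X_2,X_3$, that is, by $N$.
\end{proof}

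\section{The minimal--maximal boundary}

The conclusion of Lemma~\ref{lem:second-vector} fails for the cocommutative
element $p_\eta$. The reason is that $\sigma$ is continuous for the maximal
tensor norm but not for the minimal one. In the Kac case, the gap between
these norms is the only obstruction to \eqref{eq:question}. This follows by
transferring Lemeux's argument \cite[Theorem~1.4]{Lemeux2015} to the universal
algebra, using the left inverse of the coproduct from
\cite[Lemma~3.2]{RuanXu1997}.

\begin{proposition}
Let $\G$ be of Kac type, let $A=\Cu(\G)$, and let
$\Delta_{\max}:A\to A\otimes_{\max}A$ extend the coproduct of $\Pol(\G)$. Then
\[
 \{x\in A:\Delta_{\max}(x)=\Sigma\Delta_{\max}(x)\}
 =\overline{\Span}\{\chi_U:U\in\Irr(\G)\}.
\]
\end{proposition}

\begin{proof}
The Haar state $\tau$ is a trace, and the antipode $S$ is a
$*$-antiautomorphism of $\Pol(\G)$. Left multiplication by $a$ and right
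multiplication by $S(b)$ therefore define commuting $*$-representations on
$L^2(\tau)$, so $a\otimes b\mapsto\tau(aS(b))$ extends to a state on
$A\otimes_{\max}A$. Slicing the $*$-homomorphism
$\id\otimes\Delta:A\otimes_{\max}A\to(A\otimes_{\max}A)\otimes A$ by this
state gives a contraction $\Phi:A\otimes_{\max}A\to A$. For an irreducible
unitary $U=(u_{ij})$ of dimension $d$, the orthogonality relations give
\begin{align*}
 \Phi\Delta_{\max}(u_{ij})
 &=\sum_{l,m}\tau(u_{im}u_{lm}^*)u_{lj}=u_{ij},\\
 \Phi\Sigma\Delta_{\max}(u_{ij})
 &=\sum_{l,m}\tau(u_{mj}u_{li}^*)u_{lm}=\frac{\delta_{ij}}d\chi_U.
\end{align*}
Thus $\Phi\Delta_{\max}=\id$, while $\Phi\Sigma\Delta_{\max}$ maps $A$ into
the closed character span. This proves the inclusion $\subset$, and the other
inclusion is clear.
\end{proof}

\section*{Acknowledgments and statement on AI assistance}

Theorem~\ref{thm:main}, and the idea of combining a finite twist with the
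Kazhdan projections of a group having only finitely many finite-dimensional
irreducible representations, are due to Zongjian Han. The present paper was
written by an AI system and has not been independently refereed.

\end{document}
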